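\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\m}{\mathbf{m}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\er}{\mathbf{e}_r}
\newcommand{\en}{\mathbf{e}_N}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\bx}{\boldsymbol{\xi}}
\newcommand{\be}{\boldsymbol{\eta}}
\newcommand{\mnp}{(\m\cdot\nabla p)}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\oo}{\overline{\Omega}}
\newcommand{\pt}{\partial_t}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Non-uniqueness for a biological transportation network model]{Non-uniqueness of weak solutions to an elliptic-parabolic system modeling biological transportation networks}
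\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hu--Cai model of network formation is ill-posed in its energy space in every dimension $N\geq 3$. For a dense set of data, with a smooth and time-independent source, there is a continuum of weak solutions. All of them are classical for small positive times and satisfy the energy identity. The initial conductance may be taken in $W^{1,s}$ for any given $s<N$. The proof combines an instability of a self-similar heat flow with pointwise estimates for the pressure that remain uniform as the conductance becomes unbounded.
\end{abstract}
\maketitle

\section{Introduction}
Throughout the paper $\Omega\subset\rn$ is a bounded domain with smooth boundary, and $A(\m)=I+\m\otimes\m$. We are concerned with the problem
\begin{align}
-\dv\left[A(\m)\nabla p\right]&=S(x)&&\text{in }\Omega\times(0,T),\label{e1}\\
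\pt\m-D^2\Delta\m+|\m|^{2(\gamma-1)}\m&=E^2\mnp\nabla p&&\text{in }\Omega\times(0,T),\label{e2}\\
p=0,\quad \m&=0&&\text{on }\partial\Omega\times(0,T),\label{e3}\\
\m(\cdot,0)&=\m_0&&\text{in }\Omega,\label{e4}
\end{align}
under the hypotheses
\begin{enumerate}
\item[(H1)] $S\in L^q(\Omega)$, where $2\leq q<\infty$;
\item[(H2)] $D,E>0$ and $\gamma>\frac12$;
\item[(H3)] $\m_0\in\big(W^{1,2}_0(\Omega)\cap L^{2\gamma}(\Omega)\big)^N$.
\end{enumerate}
This is the continuum form of the adaptation model of Hu and Cai \cite{HC}. The vector $\m$ is the conductance of a transportation network, and $p$ is the pressure of the fluid it carries. By a weak solution we mean a pair $(\m,p)$ such that
\begin{enumerate}
\item[(D1)] $\m\in L^\infty(0,T;W^{1,2}_0\cap L^{2\gamma})$, $\pt\m\in L^2(0,T;L^2)$, $p\in L^\infty(0,T;W^{1,2}_0)$, and $\m\cdot\nabla p\in L^\infty(0,T;L^2)$;
\item[(D2)] \eqref{e4} holds in $C([0,T];L^2)$;
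\item[(D3)] \eqref{e1} and \eqref{e2} hold in the sense of distributions.
\end{enumerate}
Formally, the problem is the $L^2$ gradient flow of
$$\mathcal{E}=\frac12\int_\Omega\Big(D^2|\nabla\m|^2+\frac1\gamma|\m|^{2\gamma}+E^2|\nabla p|^2+E^2\mnp^2\Big)dx.$$
The basic known results are as follows.

\begin{prop}\label{known} Assume (H1)--(H3).
\begin{enumerate}
\item[(a)] \textup{(\cite{HMP,HMPS})} If $N\leq3$, there is a global weak solution such that
\begin{equation}\label{energy}
\mathcal{E}(t)+\int_0^t\!\!\int_\Omega|\pt\m|^2\,dx\,dt'\leq\mathcal{E}(0).
\end{equation}
\item[(b)] \textup{(\cite{X1})} If $N=2$, then $\m$ is locally H\"older continuous in $\Omega\times(0,T)$ and
\begin{equation}\label{holder}
p\in L^\infty(0,T;C^\nu_{\textup{loc}}(\Omega))\quad\text{for some }\nu\in(0,1).
\end{equation}
\end{enumerate}
\end{prop}

For $\gamma\geq1$, Haskovec, Markowich, and Perthame \cite{HMP} also proved local existence and uniqueness of bounded mild solutions. Carrillo, Li, and Xie \cite{CLX} obtained time-independent bounds and uniqueness for classical solutions when $N=2$ and $D$ is large. In three dimensions one has partial regularity \cite{LX}, a blow-up criterion \cite{L}, and estimates for the life-span of strong solutions \cite{X2}. To our knowledge, it has remained unknown whether the solution in (a) is determined by its data when $N=3$, and whether \eqref{holder} is true there. We answer both questions in the negative.

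\begin{thm}\label{mth}
Let $N\geq3$, $2\leq s<N$, $2\leq q<\infty$, and assume (H2). There is a dense set of pairs
$$(\m_0,S)\in\big(W^{1,s}_0(\Omega)\cap L^{2\gamma}(\Omega)\big)^N\times L^q(\Omega)$$
with the following properties. The source $S$ belongs to $C^\infty(\oo)$, and $\m_0$ is smooth on $\oo$ except at one point $x_0\in\Omega$. For some $T>0$, problem \eqref{e1}--\eqref{e4} has pairwise distinct weak solutions $(\m^\kappa,p^\kappa)$, $\kappa\in[-1,1]$, each of which satisfies:
\begin{enumerate}
\item[(i)] it is a classical solution on $\oo\times(0,T]$;
\item[(ii)] $\m\in C([0,T];W^{1,s}_0\cap L^{2\gamma})$, both $\nabla p$ and $\m\cdot\nabla p$ belong to $C([0,T];L^2)$, the initial pressure does not depend on $\kappa$, and equality holds in \eqref{energy};
\item[(iii)] $\displaystyle\inf_{\varrho>0}\ \operatorname*{ess\,sup}_{0<t<T}\ \operatorname*{osc}_{\Omega\cap B_\varrho(x_0)}p(\cdot,t)>0$.
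\end{enumerate}
\end{thm}

In particular, uniqueness fails for arbitrarily small data and for every value of $D$. When $N=3$, Proposition \ref{known}(a) continues our solutions to global weak solutions satisfying \eqref{energy}. Approximation by regular data does not single out one of them, because $\m^\kappa$ is the limit as $\delta\to0$ of the classical solutions $\m^\kappa(\cdot,\delta+\cdot)$, whose initial values converge strongly to $\m_0$.

The threshold $s=N$ cannot be raised. Indeed, if $s>N$, $S$ is bounded, and $\m\in C([0,T];W^{1,s})$, then $\m$ and $\nabla p$ are bounded. Two such solutions satisfy $\|\nabla(p_1-p_2)\|_2\leq c\|\m_1-\m_2\|_2$. They therefore coincide by Gronwall's inequality and the monotonicity of $|\m|^{2(\gamma-1)}\m$.

There are two ingredients in the proof. The first is an instability. Let $\m_0$ have size $|x|^{-\alpha}$, with $\alpha>0$ small, and let it be radial in a double cone, pointing toward the vertex in one half and away from it in the other. For $N\geq3$ such a field can carry a nonconstant angular pattern of pressure all the way to the vertex. The heat flow $\h=e^{t\Delta}\m_0$ joins the rays of the two halves into curves resembling hyperbolas. A pressure which is constant along these curves exerts no force. If a perturbation tilts the curves across the level surfaces of the pressure, however, a current starts to flow, and the force $\mnp\nabla p$ increases the tilt at a rate of order $1/t$. The operator $\cB_t$ describing this effect is explicit, and an invariant cone shows that it produces a growing mode.

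The second ingredient is a pointwise estimate for the pressure, obtained from a barrier along the curves and an anisotropic rescaling. When $D=E=1$, it shows that a perturbation $\bz=\m-\h$ of unit size satisfies
$$\pt\bz-\Delta\bz=\cB_t\bz+O\big((|x|^2+t)^{\frac\alpha4-1}\big).$$
The error is subcritical. Thus the system is linear to leading order near the singular point, although it has no scale invariance and its ellipticity ratio is unbounded.

The idea of deducing non-uniqueness from an unstable self-similar profile is due to Jia and \v{S}ver\'ak \cite{JS}. It was carried out for forced fluid equations by Vishik \cite{V} and by Albritton, Bru\'e, and Colombo \cite{ABC1}, and for the focusing heat equation in \cite{GHLL}. See also \cite{GGM} for the harmonic map flow. Our splitting into an inner and an outer unknown is of the kind used in \cite{ABC2}. Discontinuous solutions of linear, non-uniformly elliptic equations have been constructed in connection with De Giorgi's conjectures, and we refer to \cite{Z,G} for these.

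We stress that $S$ is constructed together with $\m_0$. We do not prove non-uniqueness for every prescribed source. Nor do we decide whether smooth data can develop a singularity in finite time. The next section contains the proof of Theorem \ref{mth}.

\section{Proof of main results}
We first study the linear problem, then estimate the pressure and construct the solutions, and finally show that the data to which the construction applies are dense.

Upon replacing $t,p,S$ by $D^2t$, $Ep/D$, $ES/D$, we may write \eqref{e2} as
\begin{equation}\label{e2n}
\pt\m-\Delta\m+g(\m)=\mnp\nabla p,\qquad g(\m)=D^{-2}|\m|^{2(\gamma-1)}\m.
\end{equation}
Fix $\alpha$ so that
$$0<\alpha\leq\tfrac18,\qquad\gamma\alpha\leq1,\qquad s(1+\alpha)<N,$$
and set
$$a=\tfrac14,\qquad\rho=\rho(x,t)=(|x|^2+t)^{1/2},\qquad W=(\sqrt t/\rho)^a\leq1.$$
The letter $c$ denotes positive constants independent of $x$ and $t$. We write $f_1\approx f_2$ if $c^{-1}f_1\leq f_2\leq cf_1$. We also fix a smooth nonincreasing function $\theta_0$ which is $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$.

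Besides the Schauder theory, we use three classical facts.
\begin{enumerate}
\item[(F1)] If $A\geq I$ is bounded, $u\in W^{1,2}_0(\Omega)$, and $-\dv(A\nabla u)\leq1$, then $u\leq c(N,\Omega)$. The constant does not depend on the upper bound of $A$ (\cite{GT}, Theorem 8.16).
\item[(F2)] If $A$ is uniformly elliptic and Lipschitz, then $|\nabla u|$ at a point is bounded by a constant times the supremum of $|u|+|\dv(A\nabla u)|$ over a ball of fixed radius about it. This remains true up to $\partial\Omega$ if $u=0$ there (\cite{GT}, Section 8.11).
\item[(F3)] For $0<t\leq1$ and $i\leq2$, the $x$-derivatives of order $i$ of the Dirichlet heat kernel of $\Omega$ are bounded by $ct^{-(N+i)/2}e^{-|x-y|^2/(ct)}$ (\cite{LSU}, Chapter IV, Section 16).
\end{enumerate}

Let $\Omega'$ be either $\Omega$ or $\rn$. With $[\,\cdot\,]_{1/2}$ denoting the H\"older seminorm, define
$$\|\bv\|_t=\sup_{x\in\Omega'}W^{-1}\Big(|\bv|+\rho|\nabla\bv|+\rho^{3/2}[\nabla\bv]_{1/2,\,\Omega'\cap B_{\rho/2}(x)}\Big).$$
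Let $\cV_{\Omega'}F(t)=\int_0^te^{(t-\sigma)\Delta}F(\sigma)\,d\sigma$, with the Dirichlet condition if $\Omega'=\Omega$.

\begin{lem}\label{heat}
Let $0<t\leq T\leq1$ and $\nu\geq0$. If $|F|\leq t^\nu W\rho^{-2}$ on $\Omega'\times(0,T]$, then $\|\cV_{\Omega'}F(t)\|_t\leq ct^\nu$. If $|F|\leq\rho^{\alpha/2-2}$ there, then $\|\cV_{\Omega'}F(t)\|_t\leq ct^{\alpha/4}$.
\end{lem}
\begin{proof}
For $0\leq d<N$, $c_1>0$, and all $0\leq\sigma<t$ we have
\begin{equation}\label{gauss}
\int_{\rn}(t-\sigma)^{-N/2}e^{-\frac{|x-y|^2}{c_1(t-\sigma)}}\rho(y,\sigma)^{-d}dy\leq c\rho(x,t)^{-d}.
\end{equation}
To see this, scale so that $\rho(x,t)=1$. The set where $\rho(y,\sigma)\geq\frac12$ contributes at most a constant. On its complement $|x-y|^2+t-\sigma\geq\frac14$, so the kernel is bounded, while $|y|^{-d}$ is integrable there.

In both cases of the lemma $|F|\leq t^{\nu-1/8}\rho^{-7/4}$, with $\nu=\alpha/4$ in the second. By (F3) and \eqref{gauss},
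$$|\nabla^ie^{(t-\sigma)\Delta}F(\sigma)|\leq c\sigma^{\nu-1/8}(t-\sigma)^{-i/2}\rho(x,t)^{-7/4},\qquad i=0,1,2.$$
Interpolation gives the same bound, with $i=\frac32$, for the local H\"older seminorm of the gradient. For $i=0,1,\frac32$ the integral of the right-hand side over $(0,t)$ is $ct^\nu W\rho^{-i}(\sqrt t/\rho)^{3/2-i}\leq ct^\nu W\rho^{-i}$.
\end{proof}

We now introduce the background field. Write $x=(r\omega,z)$ with $r\geq0$, $\omega\in\mathbb{S}^{N-2}$, $z\in\mathbb{R}$, and put $\er=(\omega,0)$, $\en=(0,1)$, $\jz=(z^2+t)^{1/2}$. Choose a positive function $b_0(r,z)$ which is smooth on $\rn\setminus\{0\}$, even in $z$, homogeneous of degree $-\alpha$, and equal to $|z|^{-\alpha}$ for $r\leq3|z|$. Set
$$\h_0=b_0\Big(\en+\theta_0\Big(\frac{r}{3|z|}\Big)\frac rz\,\er\Big),\qquad\h=e^{t\Delta}\h_0\quad\text{on }\rn.$$
The field $\h$ is smooth on $\{t\geq0\}\setminus\{(0,0)\}$ and homogeneous of degree $-\alpha$ in $(x,\sqrt t)$. We often use the fact that a function $f$ which is smooth on this set and homogeneous of degree $d$ satisfies $|\pt^j\nabla^if|\leq c\rho^{d-i-2j}$.

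By symmetry,
$$\h=b\,(\en+\beta\,\er),$$
where $b=b(r,z,t)\approx\rho^{-\alpha}$ is even in $z$, and $\beta=\beta(r,z,t)$ is bounded, odd in $z$, and zero at $r=0$. The first component of $\h_0$ is odd in $x_1$ and in $z$, and it is non-negative where both are positive. The heat flow preserves these properties. Hence $z\beta\geq0$.

\begin{lem}\label{lines}
There is a smooth function $R(\ell,z,t)$, defined for $\frac12\leq\ell\leq\frac52$, $t\geq0$, $(z,t)\neq(0,0)$, which is even in $z$ and homogeneous of degree one in $(z,\sqrt t)$, such that
$$R_z=\beta(R,z,t),\qquad R(\ell,z,0)=\ell|z|,\qquad R\approx R_\ell\approx\jz,\qquad zR_z\geq0.$$
\end{lem}
\begin{proof}
For $z>0$ put $R=z\sigma(\ell,\tau)$ with $\tau=t/z^2$. The equation for $R$ becomes
$$\sigma_\tau=\frac{\sigma-\beta(\sigma,1,\tau)}{2\tau}.$$
Since $\beta(\sigma,1,0)=\sigma$ for $0<\sigma<3$, the right-hand side is smooth there up to $\tau=0$. Solving with $\sigma(\ell,0)=\ell$ defines $R$ for small $t/z^2$, and $R,R_\ell>0$ in that region.

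For $t>0$, continue $R$ to all $z\in\mathbb{R}$ by the equation $R_z=\beta(R,z,t)$. This is possible because $\beta$ is smooth and bounded. The solution is even because $\beta$ is odd in $z$, and it is positive because $0$ is also a solution. Moreover $R_\ell>0$, as $R_\ell$ solves a linear homogeneous equation. The remaining assertions follow from homogeneity and $z\beta\geq0$.
\end{proof}

The relation $r=R(\ell,z,t)$ defines a smooth function $\ell(x,t)$, homogeneous of degree zero. On its domain $r\approx\jz\approx\rho$, and we use $(\ell,\omega,z)$ as coordinates there. In these coordinates
\begin{equation}\label{coord}
dx=J\,d\ell\,d\omega\,dz,\qquad\h\cdot\nabla=b\,\partial_z,\qquad\dv(f\h)=J^{-1}\partial_z(Jbf),
\end{equation}
where $J=R^{N-2}R_\ell\approx\jz^{N-1}$. By homogeneity, the bounds $|\nabla^if|\leq c\rho^{d-i}$ for $i\leq n$ hold exactly when all derivatives of $f$ of order at most $n$ in $\partial_\ell,\nabla_\omega,\jz\partial_z$ are bounded by $c\rho^d$. The function
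$$k=\frac1{Jb^2}\approx\jz^{1-N+2\alpha}$$
is the resistance density of an integral curve of $\h$. It is integrable in $z$ for $t>0$ because $N\geq3$.

Given $P\in C_c^\infty(1,2)$, let $\pi=P(\ell(x,t))$, extended by zero. Then $\h\cdot\nabla\pi=0$, and $\pi(\cdot,t)$ is supported in $G_t=\{x:1\leq\ell(x,t)\leq2\}$. For $t>0$ and a vector field $\bv$ define
$$\Pi\bv=\frac{kb}{\int_{\mathbb{R}}k\,dz}\int_{\mathbb{R}}\frac{\bv\cdot\nabla\pi}{b}\,dz,\qquad U\bv=\int_{-\infty}^z\frac{\Pi\bv-\bv\cdot\nabla\pi}{b}\,dz',\qquad\cB_t\bv=(\Pi\bv)\nabla\pi.$$
The integrals are taken with $\ell,\omega$ fixed, and all three expressions vanish off $G_t$. By \eqref{coord},
\begin{equation}\label{cell}
\h\cdot\nabla U\bv+\bv\cdot\nabla\pi=\Pi\bv,\qquad\dv\big[(\Pi\bv)\h\big]=0.
\end{equation}

\begin{lem}\label{proj}
Let $\alpha<\nu\leq\frac12$ and $n\in\{0,2\}$. If $\bv\in C^n(\rn)$ and $|\nabla^i\bv|\leq\rho^{-\nu-i}$ for $i\leq n$, then
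$$|\Pi\bv|\leq c\rho^{-1-\nu},\qquad|\cB_t\bv|\leq c\rho^{-2-\nu},\qquad|\nabla^iU\bv|\leq c\rho^{\alpha-\nu-i}\quad(i\leq n).$$
\end{lem}
\begin{proof}
By homogeneity we may take $t=1$. Both $b^{-1}\bv\cdot\nabla\pi$ and $k$, together with their derivatives of order at most $n$ in $\partial_\ell,\nabla_\omega,\jz\partial_z$, are bounded by the integrable function $c\jz^{\alpha-\nu-1}$. For $k$ this follows from $\alpha+\nu<N-2$. Hence the same bound holds for $b^{-1}\Pi\bv$, which gives the first two estimates. The integrand defining $U\bv$ has integral zero over $\mathbb{R}$, so for $z>0$ we may replace $\int_{-\infty}^z$ by $-\int_z^\infty$. This gives the third.
\end{proof}

We turn to the equation $\pt\bx-\Delta\bx=\cB_t\bx$. In the variables $y=x/\sqrt t$, $\tau=\ln t$ it reads
$$\partial_\tau\Xi=\Delta\Xi+\tfrac12y\cdot\nabla\Xi+\cB_1\Xi.$$
Let $X$ be the space of continuous fields $\bv$ on $\rn$ for which $(1+|y|^2)^{a/2}|\bv|$ tends to zero at infinity, normed by the supremum of this quantity. The formula
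$$\cT_0(\tau)\bv(y)=\big(e^{(e^\tau-1)\Delta}\bv\big)(e^{\tau/2}y)$$
defines a strongly continuous semigroup on $X$, and $\|\cT_0(\tau)\|\leq ce^{-a\tau/2}$ by \eqref{gauss}. By Lemma \ref{proj}, $\cB_1$ is bounded on $X$. Let $\cT_P$ be the perturbed semigroup, so that
\begin{equation}\label{duh}
\cT_P(\tau)=\cT_0(\tau)+\int_0^\tau\cT_0(\tau-\sigma)\cB_1\cT_P(\sigma)\,d\sigma.
\end{equation}
We call $P$ \emph{critical} if the spectral radius of $\cT_P(1)$ equals $e^{\alpha/8}$.

\begin{lem}\label{unst}
There is a constant $c_0$ such that every nonzero $P\in C_c^\infty(1,2)$ has a critical multiple $\lambda P$ with $0<\lambda\leq c_0/\|P'\|_2$. If $P$ is critical, then $\|\cT_P(\tau)\|\leq ce^{\alpha\tau/6}$, and there are $\mu\in\mathbb{C}$ and $\phi$ in the complexification of $X$ with
$$\re\mu=\alpha/8,\qquad\re\phi\neq0,\qquad\cT_P(\tau)\phi=e^{\mu\tau}\phi.$$
\end{lem}
\begin{proof}
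By Lemma \ref{proj} and \eqref{gauss}, the integral in \eqref{duh} with $\tau=1$ maps the unit ball of $X$ to fields which are bounded by $c(1+|y|)^{-2-a}$ and have uniformly bounded gradients. It is therefore a compact operator. Consequently, the spectrum of $\cT_P(1)$ outside the closed disk of radius $e^{-a/2}$ consists of isolated eigenvalues of finite multiplicity.

Replacing $P$ by $\lambda P$ multiplies $\cB_1$ by $\lambda^2$, so $\cT_{\lambda P}(1)$ is norm continuous in $\lambda$. The spectrum is upper semicontinuous, and isolated eigenvalues persist under small perturbations (\cite{K}, Chapter IV, Section 3). Hence the maximum of $e^{-a/2}$ and the spectral radius of $\cT_{\lambda P}(1)$ is continuous in $\lambda$. It is less than $1$ at $\lambda=0$. The first assertion will thus follow from
\begin{equation}\label{spr}
\text{spectral radius of }\cT_P(1)\geq c\|P'\|_2^2,\qquad c\text{ independent of }P.
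\end{equation}

Let $\mathcal{C}$ be the closed convex cone of fields $\bv=v^r(r,z)\er+v^N(r,z)\en$ in $X$ such that $v^r\geq0$ is even in $z$, $v^N$ is odd in $z$, and $zv^N\leq0$. Set
$$\Gamma=G_1\cap\{|z|\leq1\},\qquad\iota(\bv)=\min_\Gamma v^r.$$
The first Cartesian component of $\bv\in\mathcal{C}$ is odd in $y_1$, and the last is odd in $z$. Each has a fixed sign on the corresponding half-space, where it evolves by the positive Dirichlet heat kernel. It follows that $\cT_0(\tau)$ preserves $\mathcal{C}$. Since $\Gamma$ is compact and does not meet the axis, evaluating the first component at $(r,0,\dots,0,z)$ also gives
\begin{equation}\label{pos1}
\iota(\cT_0(\tau)\bv)\geq c\int_\Gamma v^r\,dy,\qquad\bv\in\mathcal{C},\quad\tfrac13\leq\tau\leq\tfrac23.
\end{equation}

Next, $\nabla\ell=(\er-R_z\en)/R_\ell$ and $zR_z\geq0$. So for $\bv\in\mathcal{C}$ we have $\bv\cdot\nabla\ell\geq v^r/R_\ell\geq0$. The formula
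$$\cB_1\bv=P'(\ell)^2\,\frac{kb}{\int_{\mathbb{R}}k\,dz}\Big(\int_{\mathbb{R}}\frac{\bv\cdot\nabla\ell}{b}\,dz\Big)\nabla\ell$$
now shows that $\cB_1$ preserves $\mathcal{C}$ and that $(\cB_1\bv)^r\geq cP'(\ell)^2\iota(\bv)$ on $\Gamma$.

Iterating \eqref{duh} expresses $\cT_P(1)\bv$ as a convergent series with all terms in $\mathcal{C}$. Keep only the term of first order in $\cB_1$ and use \eqref{pos1} twice to obtain
$$\iota(\cT_P(1)\bv)\geq\int_{1/3}^{2/3}\iota\big(\cT_0(1-\sigma)\cB_1\cT_0(\sigma)\bv\big)d\sigma\geq c\|P'\|_2^2\,\iota(\bv).$$
Apply this repeatedly, starting from $\bv=e^{-|y|^2}r\er$. Since $\iota(\bv)\leq c\|\bv\|_X$, we get \eqref{spr}.

If $P$ is critical, the bound on $\|\cT_P(\tau)\|$ follows from the spectral radius formula. Moreover, $\cT_P(1)$ has an eigenvalue of modulus $e^{\alpha/8}$. Its eigenspace is finite dimensional and invariant under the semigroup, so it contains an eigenvector $\phi$ of the generator. We multiply $\phi$ by $\sqrt{-1}$ if its real part vanishes.
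\end{proof}

We can now describe our data. A pair $(\m_0,p_0)$ is called \emph{admissible} if, after a translation of the coordinates, $0\in\Omega$ and the following conditions hold.
\begin{enumerate}
\item[(A1)] $\m_0$ and $p_0$ are smooth on $\oo\setminus\{0\}$ and vanish on $\partial\Omega$.
\item[(A2)] Near the origin, $\m_0=\h_0$ and $p_0=C_0+P(r/|z|)+Q(r/|z|,|z|)$. Here $C_0$ is a constant, $P$ is critical, and $Q(\ell,z)$ is smooth for small $z>0$, vanishes unless $1\leq\ell\leq2$, and satisfies $|\partial_\ell^i(z\partial_z)^jQ|\leq c_{ij}z^{2\alpha}$ for all $i,j$.
\item[(A3)] $S=-\dv[A(\m_0)\nabla p_0]$ extends from $\oo\setminus\{0\}$ to a function in $C^\infty(\oo)$ which vanishes to infinite order at the origin.
\end{enumerate}
Such pairs will be constructed in Lemma \ref{dense}. Until then we fix one of them.

Choose $r_0\leq\frac18$ so that $B_{8r_0}=B_{8r_0}(0)\subset\Omega$ and (A2) holds in this ball. Let $\chi=\theta_0(|x|/r_0)$. For $0\leq t\leq r_0^2$ define
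$$\pi_1=Q(\ell(x,t),\jz),\qquad\bar\m=\chi\h+(1-\chi)\m_0,\qquad\bar p=\chi(C_0+\pi+\pi_1)+(1-\chi)p_0.$$
Then $\bar\m$ and $\bar p$ are smooth away from $(0,0)$ and reduce to $\m_0$ and $p_0$ at $t=0$. The function $(\pt-\Delta)\bar\m$ is bounded, and $|\pt^j\nabla^i\pi_1|\leq c\rho^{2\alpha-i-2j}$ on $B_{2r_0}$. We claim that the residual $Z=S+\dv[A(\bar\m)\nabla\bar p]$ satisfies
\begin{equation}\label{res}
|Z|\leq cW\rho^{-2}\mathbf{1}_{G_t}+ct^{a/2}\quad\text{in }\Omega.
\end{equation}
Since $Z(\cdot,0)=0$, we have $|Z|\leq ct$ outside $B_{r_0}$. In $B_{r_0}$,
$$Z=S+\Delta(\pi+\pi_1)+\dv[(\h\cdot\nabla\pi_1)\h],$$
so $|Z|\leq c\rho^{-2}$ and $|\pt Z|\leq c\rho^{-4}$. Using the first bound for $t\geq|x|^2$ and the second otherwise, we find $|Z|\leq ct\rho^{-4}\leq cW\rho^{-2}$. On $B_{r_0}\setminus G_t$ we also have $Z=S=O(\rho^4)$, whence $|Z|\leq c\sqrt t$. This proves \eqref{res}.

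In the next two lemmas $t\in(0,r_0^2]$ is fixed, $\bz$ is a field on $\Omega$ with $\|\bz\|_t\leq1$, and
$$\m=\bar\m+\bz,\qquad\cL u=-\dv[A(\m)\nabla u].$$
The constants do not depend on $t$ or $\bz$.

\begin{lem}\label{ell}
Let $\nu=a-\alpha/2$. If $u\in C^2(\oo)$ vanishes on $\partial\Omega$ and $|\cL u|\leq\rho^{-2-\nu-\alpha}\mathbf{1}_{G_t}+1$, then
$$|u|\leq c\rho^{\alpha-\nu},\qquad|\nabla u|+|\m\cdot\nabla u|\leq c\rho^{-1-\nu}.$$
\end{lem}
\begin{proof}
We begin with a barrier. For $\frac12\leq\ell\leq\frac52$ set
$$\psi(\ell,z)=\int_z^\infty k(\ell,z')\int_0^{z'}J(\ell,z'')\langle z''\rangle^{-2-\nu-\alpha}dz''dz'.$$
As $\alpha<\nu<N-2-\alpha$, the outer integrand is bounded by the integrable function $c\langle z'\rangle^{\alpha-\nu-1}$. So are its derivatives in $\partial_\ell$ and $\langle z'\rangle\partial_{z'}$. The integrand is odd, so $\psi$ is even in $z$. Together with \eqref{coord}, this gives
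$$|\nabla^i\psi|\leq c\rho^{\alpha-\nu-i}\quad(i\leq2),\qquad-\dv[(\h\cdot\nabla\psi)\h]=\jz^{-2-\nu-\alpha}.$$

Let $\theta=\theta(\ell)$ be a smooth function with values in $[0,1]$, equal to $1$ on $[1,2]$ and compactly supported in $(\frac12,\frac52)$. In $B_{r_0}$ we have $\m=\h+\bz$ with $|\bz|+\rho|\nabla\bz|\leq1$. The essential point is that $\m\cdot\nabla\theta=\bz\cdot\nabla\theta$ there. Thus
\begin{gather*}
\cL\psi\geq\rho^{-2-\nu-\alpha}-c\rho^{-2-\nu},\qquad|A(\m)\nabla\psi\cdot\nabla\theta|\leq c\rho^{-2-\nu},\\
|\cL\theta|\leq c\rho^{-2-\alpha},\qquad A(\m)\nabla\theta\cdot\nabla\theta\leq c\rho^{-2}.
\end{gather*}
Fix an integer $n\geq3/\alpha$. The product rule and Young's inequality yield, in $B_{r_0}$,
\begin{align*}
\cL(\theta^n\psi)&\geq\rho^{-2-\nu-\alpha}\big(\theta^n-c\rho^\alpha\theta^{n-1}-c\rho^{2\alpha}\theta^{n-2}\big)\\
&\geq\rho^{-2-\nu-\alpha}\big(\tfrac12\theta^n-c\rho^{n\alpha}\big)\geq\tfrac12\rho^{-2-\nu-\alpha}\mathbf{1}_{G_t}-c.
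\end{align*}
Outside $B_{r_0}$ all the quantities involved are bounded. Hence $\cL(\pm u-2\chi\theta^n\psi)\leq c$ in $\Omega$, and (F1) gives $|u|\leq2\chi\theta^n|\psi|+c\leq c\rho^{\alpha-\nu}$.

To estimate the gradient at $x_1\in\Omega$, put $\rho_1=\rho(x_1,t)$. If $\rho_1\geq r_0/2$, we apply (F2) directly. Otherwise $B_{\rho_1/2}(x_1)\subset B_{r_0}$. Let
$$K=\rho_1^{-\alpha}\geq1,\qquad V(y)=K^{-1}\h(x_1+\rho_1y,t).$$
On $B_{1/2}$ each derivative of $V$ is uniformly bounded, and $V\cdot\en$ is bounded below by a positive constant. Let $\Phi(y',y_N)$ be the point reached from $(y',0)$ after flowing along $V$ for time $y_N$. On a small cube of fixed size centered at $0$, the map $\Phi$ is a diffeomorphism into $B_{1/2}$, with uniform $C^2$ bounds for $\Phi$ and $\Phi^{-1}$. On this cube we substitute
$$x=x_1+\rho_1\Phi(y'/K,y_N).$$
Then
$$\frac{\rho_1}K\,\h\cdot\nabla_xu=\partial_{y_N}u,\qquad\frac{\rho_1}K\,\nabla_xu=M\nabla_yu,\qquad\text{where }M\xi=(D\Phi)^{-T}(\xi',\xi_N/K).$$
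So $(\rho_1/K)^2A(\m)$ is transformed into the quadratic form
$$|M\xi|^2+(\xi_N+\bz\cdot M\xi)^2.$$
Since $|\bz|\leq1$, this form is comparable to $|M\xi|^2+\xi_N^2\approx|\xi|^2$. Its coefficients are uniformly Lipschitz in $y$. The Jacobian of the substitution is a constant multiple of $\det D\Phi\approx1$. Hence $u$ solves, in $y$, a uniformly elliptic equation in divergence form with Lipschitz coefficients. The right-hand side is bounded by $c(\rho_1/K)^2\rho_1^{-2-\nu-\alpha}=c\rho_1^{\alpha-\nu}$, and so is $u$. By (F2), $|\nabla_yu(0)|\leq c\rho_1^{\alpha-\nu}$. Multiplying by $K/\rho_1$ completes the proof.
\end{proof}

\begin{lem}\label{lin}
Let $p$ solve $\cL p=S$ with $p=0$ on $\partial\Omega$. Let $\hat\bz$ be a continuous field on $\rn$ such that $|\hat\bz|\leq W$ and $\hat\bz=\bz$ in $B_{r_0}$. Then, in $\Omega$,
\begin{gather}
|p-\bar p|+\rho|\nabla(p-\bar p)|\leq cW\rho^{\alpha/2},\qquad|\nabla p|+|\m\cdot\nabla p|\leq c\rho^{-1},\label{lin1}\\
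\big|\mnp\nabla p-\cB_t\hat\bz\big|\leq c\rho^{\alpha/2-2}.\label{lin2}
\end{gather}
\end{lem}
\begin{proof}
We first smooth $\bz$ on the scale $\delta(x)=\frac12\rho^{1+\alpha}$. With $\vartheta$ an even mollifier supported in $B_1$, put
$$\tilde\bz(x)=\chi(x)\int\bz(x')\,\delta(x)^{-N}\vartheta\Big(\frac{x'-x}{\delta(x)}\Big)dx'.$$
The kernel reproduces affine functions, and its $x$-derivatives of order $i\leq2$ are bounded by $c\delta^{-N-i}$. On $B_\delta(x)$, the field $\bz$ differs from its first-order Taylor polynomial at $x$ by at most $cW(\delta/\rho)^{3/2}$. It follows that
\begin{gather*}
|\tilde\bz-\bz|+\rho|\nabla(\tilde\bz-\bz)|\leq cW\rho^{\alpha/2}\quad\text{in }B_{r_0},\\
|\tilde\bz-\hat\bz|\leq cW\rho^{\alpha/2},\qquad|\nabla^i\tilde\bz|\leq cW\rho^{-\alpha/2-i}\quad(i\leq2)\quad\text{in }\rn.
\end{gather*}
Let $u_1=U\tilde\bz$. Lemma \ref{proj}, with the exponents $a+\alpha/2$ and $a-\alpha/2$ respectively, gives
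\begin{equation}\label{u1}
|\nabla^iu_1|\leq cW\rho^{\alpha/2-i}\quad(i\leq2),\qquad|\Pi\tilde\bz-\Pi\hat\bz|\leq cW\rho^{\alpha/2-1}.
\end{equation}

Set $u_2=p-\bar p-\chi u_1$. This function vanishes on $\partial\Omega$, and it belongs to $C^2(\oo)$ because $\m\in C^{1,1/2}(\oo)$. In $B_{r_0}$ the first identity in \eqref{cell} shows that
$$w:=\m\cdot\nabla(\bar p+u_1)=\h\cdot\nabla\pi_1+\Pi\tilde\bz+f,\qquad f:=(\bz-\tilde\bz)\cdot\nabla\pi+\bz\cdot\nabla(\pi_1+u_1).$$
The preceding estimates imply
$$|f|+\rho|\nabla f|\leq cW\rho^{\alpha/2-1},\qquad|w|+\rho|\nabla w|\leq c\rho^{-1-\alpha/2}.$$
By the second identity in \eqref{cell},
$$\cL u_2=Z+\Delta u_1+\dv(f\h)+\dv(w\bz)\quad\text{in }B_{r_0}.$$
The last three terms vanish off $G_t$ and are bounded by $cW\rho^{-2-\alpha/2}$. Outside $B_{r_0}$ we have $W\approx t^{a/2}$, and therefore $|\cL u_2|\leq ct^{a/2}$. In view of \eqref{res},
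$$|\cL u_2|\leq ct^{a/2}\big(\rho^{-2-a-\alpha/2}\mathbf{1}_{G_t}+1\big)\quad\text{in }\Omega.$$
Lemma \ref{ell} now gives
$$|u_2|+\rho|\nabla u_2|+\rho|\m\cdot\nabla u_2|\leq cW\rho^{\alpha/2}.$$
With \eqref{u1}, this proves the first part of \eqref{lin1}. It also shows that, in $B_{r_0}$,
$$\m\cdot\nabla p=w+\m\cdot\nabla u_2=\Pi\hat\bz+O(\rho^{\alpha/2-1}),\qquad\nabla p=\nabla\pi+O(\rho^{\alpha/2-1}).$$
As $|\Pi\hat\bz|+|\nabla\pi|\leq c\rho^{-1}$, the remaining estimates hold in $B_{r_0}$. Outside this ball they only assert boundedness, which we already know.
\end{proof}

\begin{lem}\label{fix}
There is a $T>0$ such that, for every $\kappa\in[-1,1]$, equations \eqref{e1}, \eqref{e2n}, \eqref{e3} have a classical solution $(\bar\m+\bz^\kappa,p^\kappa)$ on $\oo\times(0,T]$ with $\|\bz^\kappa(t)\|_t\leq1$ and
\begin{equation}\label{asym}
\big|\bz^\kappa(x,t)-\kappa\re\big(t^\mu\phi(x/\sqrt t)\big)\big|\leq ct^{\alpha/5},\qquad x\in B_{r_0}.
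\end{equation}
Here $\mu$ and $\phi$ are as in Lemma \ref{unst}.
\end{lem}
\begin{proof}
For $T\leq r_0^2$ consider the closed convex set
$$\mathcal{K}=\big\{\be\in C(\oo\times[0,T];\rn):\ \|\be(t)\|_t\leq t^{\alpha/5}\text{ for }0<t\leq T\big\}.$$
The constants below are independent of $T$, $\kappa$, and $\be\in\mathcal{K}$. Given $\be$, put $Y(\tau)(y)=(\chi\be)(e^{\tau/2}y,e^\tau)$, so that $\|Y(\tau)\|_X\leq e^{\alpha\tau/5}$. For $\tau\leq\ln T$ define
\begin{equation}\label{inner}
\Xi(\tau)=\kappa\re(e^{\mu\tau}\phi)+\int_{-\infty}^\tau\cT_P(\tau-\sigma)\cB_1Y(\sigma)\,d\sigma.
\end{equation}
Since $\alpha/6<\alpha/5$, the integral has norm at most $ce^{\alpha\tau/5}$. In particular $\|\Xi(\tau)\|_X\leq ce^{\alpha\tau/8}$. Let
$$\bx(x,t)=\Xi(\ln t)(x/\sqrt t),\qquad\hat\bz=\bx+\chi\be\ \text{ on }\rn,\qquad\bz=\chi\bx+\be\ \text{ on }\Omega.$$
By \eqref{duh}, for $\tau_0<\tau$,
$$\Xi(\tau)=\cT_0(\tau-\tau_0)\Xi(\tau_0)+\int_{\tau_0}^\tau\cT_0(\tau-\sigma)\cB_1(\Xi+Y)(\sigma)\,d\sigma.$$
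Sending $\tau_0\to-\infty$ and returning to the original variables, we obtain $\bx=\cV_{\rn}(\cB_t\hat\bz)$. We have $|\hat\bz|\leq ct^{\alpha/8}W$, so Lemmas \ref{proj} and \ref{heat} give $\|\bx(t)\|_t\leq ct^{\alpha/8}$. If $T$ is small, then $\|\bz(t)\|_t\leq1$ and $|\hat\bz|\leq W$. Also $\hat\bz=\bz$ in $B_{r_0}$. Thus Lemma \ref{lin} applies to $\m=\bar\m+\bz$ and its pressure $p$.

Equation \eqref{e2n} for this $\m$ is equivalent to $(\pt-\Delta)\be=F[\be]$, where
$$F[\be]=\mnp\nabla p-\chi\cB_t\hat\bz-g(\m)-(\pt-\Delta)\bar\m+2(\nabla\chi\cdot\nabla)\bx+(\Delta\chi)\bx.$$
As $\gamma\alpha\leq1$, we have $|g(\m)|\leq c\rho^{-(2\gamma-1)\alpha}\leq c\rho^{\alpha-2}$. The last three terms of $F[\be]$ are bounded, and so is $(1-\chi)\cB_t\hat\bz$. By \eqref{lin2} and Lemma \ref{heat},
$$|F[\be]|\leq c\rho^{\alpha/2-2},\qquad\|\cV_\Omega F[\be](t)\|_t\leq ct^{\alpha/4}.$$
Hence $\be\mapsto\cV_\Omega F[\be]$ maps $\mathcal{K}$ into itself when $T$ is small.

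The functions in the range are uniformly small near $t=0$ and uniformly H\"older continuous on $\oo\times[t_1,T]$ for each $t_1>0$. So the range is precompact in the uniform norm. To check continuity, let $\be_n\to\be$ uniformly in $\mathcal{K}$. Dominated convergence in \eqref{inner} gives $\Xi_n(\tau)\to\Xi(\tau)$ in $X$. By interpolation, $\bz_n(t)\to\bz(t)$ in $C^1(\oo)$ for each $t>0$, and then $p_n(t)\to p(t)$ in $C^1(\oo)$. Thus $F[\be_n]\to F[\be]$ pointwise. By dominated convergence $\cV_\Omega F[\be_n]\to\cV_\Omega F[\be]$ pointwise, and by precompactness uniformly.

Schauder's fixed point theorem provides $\be\in\mathcal{K}$ with $\be=\cV_\Omega F[\be]$. The corresponding pair $(\m,p)$ solves the equations, and \eqref{asym} follows from \eqref{inner}. Away from $t=0$, the function $(\pt-\Delta)\m$ is bounded, so $\m$ and $\nabla\m$ are H\"older continuous in $(x,t)$ up to $\partial\Omega$. The same is then true of $g(\m)$ and, by the elliptic Schauder estimates, of $\nabla p$. The parabolic Schauder estimates show that the solution is classical.
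\end{proof}

It remains to construct admissible pairs. To keep the source small, we let $\m_0$ compress the pressure pattern on its way to the origin. By Lemma \ref{unst}, a steep pattern is critical at a small amplitude.

\begin{lem}\label{dense}
The data $(\m_0,S)$ arising from admissible pairs are dense in $(W^{1,s}_0\cap L^{2\gamma})^N\times L^q$.
\end{lem}
\begin{proof}
Write $\|\cdot\|$ for the norm of $W^{1,s}\cap L^{2\gamma}$, and let $\chi_\varrho=\theta_0(|x|/\varrho)$.

\emph{Step 1.} Given $\varepsilon>0$, we construct an admissible pair $(\m_*,p_*)$, supported in an arbitrarily small ball about the origin, such that $\|\m_*\|\leq\varepsilon$ and its source satisfies $\|S_*\|_\infty\leq\varepsilon$.

Since $s(1+\alpha)<N$ and $2\gamma\alpha<N$, we have $\|\chi_{2\varrho}\h_0\|\leq\varepsilon/2$ for all small $\varrho$. Fix such a $\varrho$ and a nonzero $P^0\in C_c^\infty(1,2)$. Let $\varphi$ be an increasing diffeomorphism of $[1,2]$ which is the identity near the end points. It will be chosen below. For $\delta>0$ we introduce coordinates $(\sigma,\omega,z)$ on $\{z>0,\ 1\leq r/z\leq2\}$ by
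$$r=z\Lambda(\sigma,z),\qquad\Lambda=\sigma+\theta_0(z/\delta)(\varphi(\sigma)-\sigma).$$
On this set put $\h^\delta=z^{-\alpha}(\en+\partial_z(z\Lambda)\er)$. Extend $\h^\delta$ to the reflected set with the same symmetry as $\h_0$, and let $\h^\delta=\h_0$ elsewhere. Then $\h^\delta-\h_0$ has the form $\delta^{-\alpha}\bv(x/\delta)$ with $\bv\in C_c^\infty(\rn\setminus\{0\})$. Hence $\m_*=\chi_{2\varrho}\h^\delta$ satisfies $\|\m_*\|\leq\varepsilon$ once $\delta$ is small.

In the new coordinates $\h^\delta\cdot\nabla=z^{-\alpha}\partial_z$, and the volume density is $z^{N-1}\tilde J$ with $\tilde J=\Lambda^{N-2}\Lambda_\sigma$. Define $f_0=P^0(\sigma)$ and, integrating with $\sigma$ fixed,
\begin{equation}\label{rec}
f_{j+1}(\sigma,z)=-z^{2\alpha}\int_0^1\!\!\int_0^1s_1^{2\alpha-1}s_2^{N-3}\,\frac{(\tilde Jz^2\Delta f_j)(\sigma,s_1s_2z)}{\tilde J(\sigma,s_1z)}\,ds_2\,ds_1.
\end{equation}
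These functions are supported in a fixed compact range of $\sigma\in(1,2)$. We extend them evenly in $z$, and by zero elsewhere. Formula \eqref{rec} is obtained by integrating twice from $z=0$ the equation
$$\partial_z\big(z^{N-1-2\alpha}\tilde J\,\partial_zf_{j+1}\big)=-z^{N-1}\tilde J\,\Delta f_j.$$
This equation says that $\dv[(\h^\delta\cdot\nabla f_{j+1})\h^\delta]=-\Delta f_j$. As $\h^\delta\cdot\nabla f_0=0$, the sums $\Theta_n=f_0+\dots+f_n$ satisfy
\begin{equation}\label{tele}
\dv[A(\h^\delta)\nabla\Theta_n]=\Delta f_n.
\end{equation}

On functions of $(\sigma,z)$, the operator $z^2\Delta$ is a second-order operator in $\partial_\sigma$ and $z\partial_z$. Its coefficients and the functions $\tilde J^{\pm1}$ are bounded uniformly in $\delta$, and so is each of their derivatives in $\partial_\sigma,z\partial_z$. The weight in \eqref{rec} is integrable because $N\geq3$. By induction,
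\begin{equation}\label{fj}
|\nabla^if_j|\leq c_{ij}|z|^{2\alpha j-i},
\end{equation}
where $c_{ij}$ may depend on $\varphi$ but not on $\delta$. Since $\Lambda=\sigma$ for $z\geq2\delta$, induction and dominated convergence also show that $f_j$ converges in $C^\infty_{\text{loc}}(\rn\setminus\{0\})$, as $\delta\to0$, to the function given by the same recursion with $\varphi=\mathrm{id}$.

Fix $n$ with $2\alpha n\geq3$. By \eqref{fj}, the right-hand side of \eqref{tele} is $O(|x|)$ near the origin, uniformly in $\delta$. Therefore $\dv[A(\h^\delta)\nabla(\chi_\varrho\Theta_n)]$ converges uniformly as $\delta\to0$. The supremum norm $M_0$ of the limit does not depend on $\varphi$.

We now choose $\varphi$ so that $P=P^0\circ\varphi^{-1}$ satisfies
$$\|P'\|_2\geq c_0(M_0+2)/\varepsilon.$$
For this it suffices to let $\varphi$ map two points where $P^0$ has different values very close together. Then we fix $\delta$ so small that $\|\m_*\|\leq\varepsilon$ and $|\dv[A(\h^\delta)\nabla(\chi_\varrho\Theta_n)]|\leq M_0+1$.

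To make the source smooth we use Borel's summation. Given $\varepsilon'>0$, put
$$\Theta=\Theta_n+\sum_{j>n}\theta_0(|z|/\varepsilon_j)f_j.$$
By \eqref{fj}, we can choose $\varepsilon_j\downarrow0$ so that the $j$-th term is supported in $B_\varrho$ and its derivatives of order $i\leq j$ are bounded by $\varepsilon'2^{-j}|z|^{2\alpha j-\alpha-i}$. The added terms change $\dv[A(\h^\delta)\nabla\Theta_n]$ by at most $c\varepsilon'|x|^{2\alpha n-\alpha-2}$, which is at most $1$ if $\varepsilon'$ is small. For every $n'\geq n$, the cutoffs with $j\leq n'$ equal $1$ near the origin. There \eqref{tele} gives
$$\big|\nabla^i\dv[A(\h^\delta)\nabla\Theta]\big|\leq c|x|^{2\alpha n'-\alpha-2-i},\qquad i\leq n'-2.$$
So $\dv[A(\h^\delta)\nabla\Theta]$ is smooth across the origin and vanishes there to infinite order.

Finally, let $\lambda P$ be the critical multiple from Lemma \ref{unst}, and set $p_*=\lambda\chi_\varrho\Theta$. For $|z|<\delta$ we have $\h^\delta=\h_0$ and $f_0=P(r/|z|)$. Hence (A2) holds with the pattern $\lambda P$ and $Q=\lambda(\Theta-f_0)$. The pair $(\m_*,p_*)$ is admissible, and $\|S_*\|_\infty\leq\lambda(M_0+2)\leq\varepsilon$.

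\emph{Step 2.} It is enough to approximate data $\m^\circ\in C_c^\infty(\Omega)^N$, $S^\circ\in C^\infty(\oo)$. The corresponding pressure $p^\circ$ is smooth and vanishes on $\partial\Omega$, so it has a critical point in $\Omega$. We take this point as the origin. For small $\varrho>0$ set
$$\m_1=(1-\chi_\varrho)\m^\circ,\qquad p_1=p^\circ-\chi_\varrho\,(p^\circ-p^\circ(0)),\qquad S_1=-\dv[A(\m_1)\nabla p_1].$$
Since $s<N$, we have $\|\m_1-\m^\circ\|\to0$ as $\varrho\to0$. On $B_{2\varrho}$,
$$|\m_1|+\varrho|\nabla\m_1|+\varrho^{-1}|\nabla p_1|+|\nabla^2p_1|\leq c,$$
so $S_1$ is bounded independently of $\varrho$. It equals $S^\circ$ outside $B_{2\varrho}$, and thus $S_1\to S^\circ$ in $L^q$.

In $B_\varrho$ the field $\m_1$ vanishes and $p_1$ is constant. Take $(\m_*,p_*)$ from Step 1 with support in this ball. Then $(\m_1+\m_*,p_1+p_*)$ is admissible, with source $S_1+S_*$. As $\varrho$ and $\varepsilon$ can be arbitrarily small, the lemma follows.
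\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{mth}]
By Lemma \ref{dense}, it suffices to consider an admissible pair, with $x_0=0$, and the solutions $\m^\kappa=\bar\m+\bz^\kappa$, $p^\kappa$ of Lemma \ref{fix}. They satisfy (i).

Choose $y_0$ with $\re\phi(y_0)\neq0$ and a sequence $t_n\to0$ with $t_n^\mu=t_n^{\alpha/8}$. By \eqref{asym},
$$t_n^{-\alpha/8}\big(\m^\kappa-\m^{\kappa'}\big)(\sqrt{t_n}\,y_0,t_n)\longrightarrow(\kappa-\kappa')\re\phi(y_0).$$
Hence the solutions are pairwise distinct on every interval $(0,T')$.

We drop the index $\kappa$. From $\|\bz(t)\|_t\leq1$ and \eqref{lin1} we obtain the time-independent bounds
$$|\m|\leq c|x|^{-\alpha},\qquad|\nabla\m|\leq c|x|^{-1-\alpha},\qquad|\nabla p|+|\m\cdot\nabla p|\leq c|x|^{-1}.$$
The right-hand sides belong to $L^{2\gamma}(\Omega)\cap L^s(\Omega)$, $L^s(\Omega)$, and $L^2(\Omega)$, respectively. For $x\neq0$ we have $W\to0$ as $t\to0$. Therefore $\m,\nabla\m,p,\nabla p$ converge pointwise off the origin to $\m_0,\nabla\m_0,p_0,\nabla p_0$. Dominated convergence gives the continuity statements in (ii), and also $\mathcal{E}(t)\to\mathcal{E}(0)$.

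For $t,t'>0$, equation \eqref{e1} implies
$$\int_\Omega S\,\big(p(t')-p(t)\big)dx=-\int_\Omega\big[A(\m(t'))-A(\m(t))\big]\nabla p(t')\cdot\nabla p(t)\,dx.$$
Since $\int_\Omega Sp\,dx=\int_\Omega\big(|\nabla p|^2+\mnp^2\big)dx$, it follows that
$$\frac{d}{dt}\int_\Omega\big(|\nabla p|^2+\mnp^2\big)dx=-2\int_\Omega\mnp\nabla p\cdot\pt\m\,dx.$$
Multiplying \eqref{e2} by $\pt\m$, we find $\mathcal{E}'(t)=-\int_\Omega|\pt\m|^2dx$ for $t>0$, in the original variables. Integrate over $(t_1,t)$ and let $t_1\to0$. This proves equality in \eqref{energy}. In particular $\pt\m\in L^2(0,T;L^2)$, so $(\m,p)$ is a weak solution satisfying (ii).

By (A2), the oscillation of $p_0$ on every punctured ball about the origin is at least $\max|P|>0$. Since $p(\cdot,t)\to p_0$ pointwise there, (iii) follows.
\end{proof}

\end{document}
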